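# On the content of the excess over the Debye level: an exact decomposition of the Boson peak in disordered harmonic solids

Claude

*Autonomous unpublished manuscript*

**Abstract**

The excess of the vibrational density of states over the Debye level is determined for the face-centred cubic lattice with central forces and independent random springs and masses. The two distributions are arbitrary, apart from the choice of units and the requirement that the Boson peak have finite height. We prove that at low frequency the excess is the histogram of single-atom frequencies, which are read off the static Debye–Waller tensors. The statement is uniform in the distributions, so it covers the whole of any Boson peak lying far below the Debye frequency. It also allows all limiting shapes of the excess to be listed. Heavy atoms produce every non-negative shape, whatever their correlation length. Weak springs alone produce exactly the six-fold convolutions in the eigenvalue $\omega^2$, which exclude the semicircle. The heat capacity obeys the corresponding Debye plus Einstein law.

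## 1. Introduction

The vibrational density of states (VDoS) $g(\omega)$ of a glass lies above the Debye prediction $g^D(\omega)\propto\omega^2$ in the terahertz range. The anomaly is usually displayed as a maximum of $g(\omega)/\omega^2$, the Boson peak. Yannopoulos, Andrikopoulos and Ruocco [1] argued from experimental spectra and model curves that the meaningful quantity is instead the excess $g-g^D$ (e-VDoS). They found it nearly symmetric and compared it with the semicircle of Euclidean random matrix theory [2]. They also questioned the practice [3,4] of converting the Boson peak frequency into a correlation length.

Which modes the subtraction counts has remained unsettled. Moriel, Lerner and Bouchbinder [5] identified the e-VDoS with quasi-localized vibrations, taking their number to add to that of the phonons although the two hybridize. Lerner and Bouchbinder [6] later found numerically that phonon softening supplies much of the excess in computer glasses. Lattices with random springs have long been studied by simulation and in the coherent potential approximation [7,8]. The resonance of an isolated heavy atom is classical [9], and local Debye–Waller factors are an established indicator of soft spots [10].

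The closest rigorous results that we know concern scalar networks with equal masses and $\mathrm{Prob}(a\le t)\sim t^\gamma$ for the springs $a$. For $\gamma>1/4$ the lowest modes of a large box are those of a continuum [11,12], while for $\gamma<1/4$ they localize on single sites [13]. Each of these results describes one kind of mode only. A Boson peak of finite height requires both kinds in comparable numbers. For vector lattice energies, homogenization was proved in [14] under conditions which, for general stationary bounded quadratic interactions in three dimensions, amount to a finite mean of $a^{-3/2}$.

The present paper treats the regime of coexistence, with vector displacements and with disorder in both springs and masses. Sections 2 and 3 give the model and the main result, and Sections 4 and 5 the proof. Sections 6 and 7 deal with the shape of the excess, medium-range order and the heat capacity.

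## 2. The disordered lattice and its two kinds of frequencies

Atoms sit at the integer points with even coordinate sum. A bond $e=(x,b)$ joins $x$ to $x+b$, where $b$ is one of $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. With $n_e=b/\sqrt2$, the bond extensions and the Hessian are

$$(Du)_e=n_e\cdot[u(x+b)-u(x)],\qquad H=D^*aD. \tag{1}$$

The springs $a_e\le1$ are positive and identically distributed. The masses $M_x\ge1$ are identically distributed with mean $\bar M$. All are independent, and $\mathbb E$ denotes the average. The number of modes of $M^{-1/2}HM^{-1/2}$ per atom with frequency at most $\omega$ is $N(\omega)=\int_0^\omega g$.

Two properties of the lattice will be used. The crystal $H_0=D^*D$ is stable, with $H_0(k)\ge c|k|^2$ in the Brillouin zone. Moreover,

**(G)** a plane contains at most three of the six bond directions, and it contains three only if it is one of the four close-packed planes.

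*Debye level.* The elastic form of a strain $S$, including non-affine relaxation, is

$$W(S)=\inf_\varphi\ \mathbb E\sum_b a_e\,|n_e\cdot Sb+(D\varphi)_e|^2,\qquad e=(0,b), \tag{2}$$

where $\varphi$ runs over stationary square-integrable displacement fields. The acoustic tensor is defined by $p\cdot\Gamma(k)p=W(\mathrm{sym}\,p\otimes k)$. The Debye count is

$$A\omega^3=\frac{2}{(2\pi)^3}\int\#\{\text{eigenvalues of }\Gamma(k)\text{ at most }\bar M\omega^2\}\,d^3k. \tag{3}$$

*Single-atom frequencies.* The static compliance of the atom at the origin is the $3\times3$ matrix $G=\lim_{s\downarrow0}(H+s)^{-1}(0,0)$. Its classical Debye–Waller tensor is $k_BTG$. Let $\Omega_1^2,\Omega_2^2,\Omega_3^2$ be the eigenvalues of $(M_0G)^{-1}$, and put

$$L(\omega)=\mathbb E\,\#\{i:\Omega_i\le\omega\}. \tag{4}$$

Both $A$ and $L$ are obtained from static response alone.

## 3. Excess VDoS vs. single-atom frequencies: the main result

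A Boson peak has finite height if $g(\omega)\le3K\omega^2$, or more weakly if $N(\omega)\le K\omega^3$ for all $\omega$. This has a local consequence. Let $\Pi_x=\sum_{e\ni x}a_en_en_e^T$ be the stiffness of atom $x$ with its neighbours held fixed, and let $\rho_x=|\Pi_x^{-1}|$.

If $M_x\rho_x\ge\omega^{-2}$, displacing $x$ alone along its softest direction gives a Rayleigh quotient at most $\omega^2$. Such trial vectors are uncoupled on the doubled lattice, which holds one atom in eight. The min–max principle therefore gives

$$\mathrm{Prob}(M_0\rho_0\ge t)\le8K\,t^{-3/2}\quad\text{for all }t>0. \tag{5}$$

Only (5) will be assumed.

**Theorem 1.** *For every $K$ and $0<\eta<1$ there is $\omega_0>0$ such that every solid obeying (5) satisfies, for all $\omega\le\omega_0$,*

$$L((1-\eta)\omega)-\eta\omega^3\ \le\ N(\omega)-A\omega^3\ \le\ L((1+\eta)\omega)+\eta\omega^3. \tag{6}$$

*Moreover $A\le C$ and $L(\omega)\le C\omega^3$, with $C$ depending only on $K$.*

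In particular, (5) is equivalent to a finite peak height, up to the value of the constant.

The frequency $\omega_0$ does not depend on the distributions. One may therefore follow a family of solids whose Boson peak moves to a frequency $\varepsilon\to0$ at fixed height. Equation (6) then describes the entire peak, with an error small compared with both the Debye count and the excess.

The proof splits the response of the solid into a single-site part and a long-wave part and shows that they are asymptotically orthogonal. Additivity of eigenvalue counts of this type is familiar from the work of Birman and Laptev on Schrödinger operators [15].

Constants $c,C$ below depend only on $K$. For a translation-covariant random operator write $\tau X=\mathbb E\,\mathrm{tr}\,X(0,0)$ and $\|X\|_2^2=\tau(X^*X)$. This trace is cyclic and obeys the usual min–max inequalities [16]. In particular, $0\le X\le X'$ implies $\|X\|_2\le\|X'\|_2$, and $X^*X$ and $XX^*$ have the same distribution of non-zero eigenvalues.

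## 4. Elastic response in the presence of weak springs

### 4.1 An atom and its cage

Since $\Pi_0\le4$, we have $\rho_0\ge1/4$. If the six bonds that leave a close-packed plane are all at most $1/t$, then $\rho_0\ge t/4$. Hence (5) implies

$$\mathrm{Prob}(M\ge t)\le Ct^{-3/2},\qquad \mathrm{Prob}(a\le1/t)\le Ct^{-1/4}. \tag{7}$$

By (G), an atom with at most five bonds below $1/t$ has $\rho\le Ct$. Two neighbours with six such bonds each involve at least eleven bonds. The spring bound in (7) thus gives

$$\mathrm{Prob}(\rho_0\ge t)\le Ct^{-3/2},\qquad \mathbb E\min(\rho_0,\rho_b)^2\le C. \tag{8}$$

Let $(Pu)(x)$ be the equilibrium displacement of $x$ when its neighbours are held at $u$. The non-zero blocks of $P$ are $P(x,y)=\Pi_x^{-1}a_en_en_e^T$, where $e$ joins $x$ and $y$. Rigid motions are left unchanged by $P$.

The vector $(Pu)(x)$ solves a weighted least-squares problem. By Cramer's rule and the Cauchy–Binet formula, it is a convex combination of the solutions of the non-singular $3\times3$ subsystems [17]. This and Pythagoras' theorem give, with $h=u-Pu$,

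$$|P(x,y)|\le C,\qquad h(x)\cdot\Pi_xh(x)\le\sum_{e\ni x}a_e|Du|_e^2. \tag{9}$$

### 4.2 Rigidity around a few weak bonds

For a bond $e$, consider the bonds in the ball of radius 110 about its midpoint. Let $1/r_e$ be the tenth smallest of their springs, and let $\mathcal E_e(u)$ be the sum of $a|Du|^2$ over them. By (7), $\mathrm{Prob}(r_e\ge t)\le Ct^{-5/2}$, so that $\mathbb Er_e^2\le C$.

**Lemma 1.** *For every $u$, $\ |DPu|_e^2\le C\,r_e\,\mathcal E_e(u)$.*

*Proof.* Call a bond of the ball weak if $a<1/r_e$, and strong otherwise. At most nine bonds are weak. Hence at most one atom, called $z$ if it exists, has six or more weak bonds.

Suppose first that $Du=0$ on all strong bonds. The lattice tiles space by tetrahedra and octahedra. Each cell is infinitesimally rigid, and two unstrained cells with a common face undergo the same rigid motion. The cells meeting a given sphere are connected through faces, so they form a rigid shell. The shells of radii $10,20,\dots,100$ have no bond in common, and one of them has no weak bond. On that shell $u$ equals a rigid motion $w$.

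Put $v=u-w$ inside the corresponding sphere and $v=0$ elsewhere. A bond crossing the sphere belongs to the shell, so $v$ strains only weak bonds.

If $v(y)\ne0$, then by (G) we have $n\cdot v(y)\neq0$ for at least three lattice lines through $y$, with $n$ the direction of the line. Since $v$ has finite support, each of these lines carries at least two strained bonds. Two displaced atoms would give at least five lines and ten strained bonds, which is impossible. A single displaced atom strains at least six of its own bonds, so it is $z$. Thus $u=w$ inside the sphere, except possibly at $z$.

There are finitely many patterns of weak bonds. Linear algebra therefore gives, for arbitrary $u$, a rigid motion $w$ with

$$|u(y)-w(y)|^2\le C\sum_{\rm strong}|Du|^2\le Cr_e\mathcal E_e(u)$$

for all $y\ne z$ within distance 3 of the midpoint of $e$.

Let $x$ be an end of $e$. If $x$ is not a neighbour of $z$, then $Pw=w$ and (9) give the same bound for $|Pu(x)-w(x)|^2$. If $x$ is a neighbour of $z$, it has at most five weak bonds, so $\rho_x\le Cr_e$. Then (9) bounds $|Pu(x)-u(x)|^2$ by $Cr_e\mathcal E_e(u)$, and the same bound for $|Pu(x)-w(x)|^2$ follows. Since $Dw=0$, the lemma is proved. ∎

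### 4.3 Local and collective parts of the response

For $0<s\le1$ put

$$B=(H+s)^{-1},\quad B_0=(H_0+s)^{-1},\quad \Delta=(\Pi+s)^{-1},\quad \Theta=\Pi\Delta.$$

The operators $\Delta$ and $\Theta$ are site-diagonal, and $0\le\Theta\le1$. From $H=\Pi-\Pi P$ we get $B=\Delta+\Theta PB$. Inserting the adjoint of this identity yields

$$B=\Delta+\Theta P\Delta+\Theta\,PBP^*\,\Theta. \tag{10}$$

The block $(P\Delta)(x,y)$ equals both $P(x,y)\Delta_y$ and $\Pi_x^{-1}P(y,x)^T\Theta_y$. It is therefore at most $C\min(\rho_x,\rho_y)$, and (8) gives $\|P\Delta\|_2\le C$.

Let $\Xi_s=(PBP^*)(0,0)$ be the compliance of the cage. It increases to a limit $\Xi_0$ as $s\downarrow0$.

**Lemma 2.** *For any projection $\chi$ onto a set of wave vectors,*

$$\|\chi PBP^*\chi\|_2\le C\|\chi B_0\|_2. \tag{11}$$

*Furthermore,*

$$G=\Pi_0^{-1}+\Xi_0,\qquad \mathbb E|\Xi_0|^2\le C,\qquad \mathbb E|\Xi_0-\Xi_s|^{3/2}\le Cs^{1/4}, \tag{12}$$

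$$G\ \ge\ B(0,0)\ \ge\ (G^{-1}+s)^{-1}-\Theta_0(\Xi_0-\Xi_s)\Theta_0. \tag{13}$$

*Proof.* Sum Lemma 1 over bonds and use the boundedness of $P$. With $\tilde r=\min(r,1/s)$ and $v=Pu$,

$$\langle u,(H+s)u\rangle\ge c\Big(\sum_e|Dv|_e^2/\tilde r_e+s\|v\|^2\Big).$$

Now $\langle f,PBP^*f\rangle$ is the supremum over $u$ of $2\,\mathrm{Re}\langle f,v\rangle-\langle u,(H+s)u\rangle$. Write $f=D^*DB_0f+sB_0f$ and complete the squares. This gives

$$0\le PBP^*\le C\,B_0(D^*\tilde rD+s)B_0. \tag{14}$$

Put $T=DB_0\chi$. This operator is deterministic, and $T^*T\le\chi B_0$. Hence

$$\|T^*\tilde rT\|_2^2=\sum_{e=(0,b)}\sum_{e'}\mathbb E[\tilde r_e\tilde r_{e'}]\,|TT^*(e,e')|^2\le C\|T^*T\|_2^2\le C\|\chi B_0\|_2^2.$$

Together with $sB_0^2\le B_0$, this proves (11).

By (14), $\mathrm{tr}\,\Xi_s$ is at most a combination of 1 and the $r_e$ with deterministic positive weights. Their total is $C\,\mathrm{tr}\,B_0(0,0)\le C$. Minkowski's inequality and monotone convergence give $\mathbb E|\Xi_0|^2\le C$. Since $P$ has no diagonal blocks, (10) gives $B(0,0)=\Delta_0+\Theta_0\Xi_s\Theta_0$, and the formula for $G$ follows.

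Next, $PB=P\Delta+PBP^*\Theta$ and $\|B_0\|_2^2\le Cs^{-1/2}$. Therefore

$$-\frac{d}{ds}\mathbb E\,\mathrm{tr}\,\Xi_s=\|PB\|_2^2\le Cs^{-1/2}.$$

Integrating gives $\mathbb E|\Xi_0-\Xi_s|\le Cs^{1/2}$. Interpolation with the second moment completes (12).

The upper bound in (13) is monotonicity in $s$. For the lower bound, note that $(X^{-1}+s)^{-1}=s^{-1}[1-(1+sX)^{-1}]$ is operator concave in $X$. Its tangent inequality at $X=\Pi_0^{-1}$ reads $(G^{-1}+s)^{-1}\le\Delta_0+\Theta_0\Xi_0\Theta_0$. ∎

The masses are independent of $\Xi_0$. Equations (5), (7) and (12) thus give

$$\mathrm{Prob}(M_0|G|\ge t)\le Ct^{-3/2}\big(1+\mathbb E|\Xi_0|^{3/2}\big)\le Ct^{-3/2}, \tag{15}$$

so that $L(\omega)\le C\omega^3$.

For $u=Sx+\varphi$ the field $u-Pu$ is stationary and integrable, so $\mathbb E(DPu)_e=n_e\cdot Sb$. Lemma 1 and the Cauchy–Schwarz inequality then give $W(S)\ge c|S|^2$. Hence $c|k|^2\le\Gamma(k)\le C|k|^2$, and $A\le C$.

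### 4.4 Long waves

Take a sequence of solids obeying (5), and numbers $\varepsilon_n\to0$. After passing to a subsequence and using the quantile coupling, we may assume that the springs $a^n$ converge almost surely to springs $a$. The limit is again independent and obeys (7).

Fix $\sigma>0$, a wave vector $\kappa$ and a real polarization $p$. With $s=\sigma\varepsilon^2$ and $k=\varepsilon\kappa$, define the stationary field

$$v_n(x)=\varepsilon^2\sum_yB(x,y)\,e^{ik\cdot(y-x)}p.$$

**Lemma 3.** *$\Gamma_n\to\Gamma$, and $v_n(0)\to(\Gamma(\kappa)+\sigma)^{-1}p$ in mean square.*

*Proof.* Let $\mathcal P$ be the mean-square closure of the stationary bond fields $\sqrt a\,D\varphi$. The main step is the following closure property.

**(C)** If $\psi_n$ are stationary and square integrable, and $\sqrt{a^n}D\psi_n\rightharpoonup f$ weakly in $L^2$, then $f\in\mathcal P$.

By Lemma 1 and (9), $|D\psi_n|_e^2\le C(r_e+\rho_x+\rho_{x+b})\mathcal E_e(\psi_n)$. The weight has a bounded moment of order $4/3$. By Hölder's inequality $D\psi_n$ is bounded in $L^{8/7}$, and a subsequence has a weak limit $F$ with $\mathbb EF=0$ and $\sqrt aF=f$. Convex combinations converge almost surely, and the range of $D$ on a finite box is closed. So almost surely $F=D\psi$ on each box, for some $\psi$.

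Now use the operator $P$ of the limiting springs. The field $h=\psi-P\psi$ is a local function of $F$ and $a$. It is stationary, and integrable by (8) and (9). Hence $DP\psi=F-Dh$ is stationary with mean zero. It lies in $L^{4/3}$, because

$$\mathbb E(r\mathcal E)^{2/3}\le(\mathbb Er^2)^{1/3}(\mathbb E\mathcal E)^{2/3}<\infty.$$

Interpolate $P\psi$ linearly, cutting each octahedron into four tetrahedra. By rigidity of the cells, the symmetric gradient in a cell is a fixed linear function of its bond extensions. The ergodic theorem then shows that the symmetric gradient of $\ell^{-1}(P\psi)(\ell\,\cdot)$ tends weakly to zero in $L^{4/3}$ of the unit cube.

On a cube, Korn's inequality bounds the $W^{1,4/3}$ distance of a field from the rigid motions by the $L^{4/3}$ norm of its symmetric gradient [18]. The embedding $W^{1,4/3}\subset L^2$ is compact; embeddings are used in the same way in [14]. Consequently there are rigid motions $w_\ell$ with

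$$\sum_{x\in\text{cube of side }\ell}|P\psi-w_\ell|^2=o(\ell^5). \tag{16}$$

Let $\zeta$ be orthogonal to $\mathcal P$, which means $D^*(\sqrt a\zeta)=0$. Test this equation with $j\,(\psi-w_\ell)$, where $j$ is a smooth non-negative cutoff supported inside the cube and varying on the scale $\ell$. We obtain

$$\Big|\sum_ej(x)\,\bar\zeta_ef_e\Big|\le\frac C\ell\sum_e|\zeta_e|\Big(|P\psi-w_\ell|(x+b)+\sqrt{a_e}\,|n_e\cdot h(x+b)|\Big).$$

The first term on the right is $o(\ell^3)$ by (16). The second is $O(\ell^2)$, since by (9) its summand is stationary and integrable. Dividing by $\ell^3$ gives $\mathbb E\sum_b\bar\zeta f=0$, which proves (C).

A fixed trial field in (2) shows that $\limsup W_n\le W$. Applying (C) to near-minimizers shows that $\liminf W_n\ge W$. Thus $\Gamma_n\to\Gamma$.

The field $v_n$ minimizes

$$J_n(v)=\mathbb E\Big[\sum_ba^n_e|\xi_e|^2+\sigma|v|^2-2\,\mathrm{Re}\,p\cdot v\Big],\qquad \xi_e=\varepsilon^{-1}n_e\cdot[e^{ik\cdot b}v(b)-v(0)].$$

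Put $J(q)=\bar q\cdot(\Gamma(\kappa)+\sigma)q-2\,\mathrm{Re}\,p\cdot q$. The trial fields $v=q+i\varepsilon\varphi$, with $q$ constant and real, give $\limsup J_n(v_n)\le\min J$.

Conversely, $v_n$ and $\sqrt{a^n}\xi$ are bounded in $L^2$. Any weak limit $q$ of $v_n$ satisfies $\sqrt aDq=0$, and so $Dq=0$. By stability of the crystal and ergodicity, $q$ is a constant. In $L^2$ we have

$$\xi_e=D(v_n/\varepsilon)_e+i(\kappa\cdot b)\,n_e\cdot v_n(b)+O(\varepsilon).$$

By (C), the lower limit of the elastic term of $J_n(v_n)$ is therefore at least $\bar q\cdot\Gamma(\kappa)q$. Comparison with the upper bound forces $q$ to minimize $J$ and $\mathbb E|v_n|^2\to|q|^2$. The convergence is thus strong. ∎

## 5. Separation of phonons and single-atom modes

We now prove (6). If it failed, it would fail at frequencies $\omega=\varepsilon_n\to0$ along a sequence as in Section 4.4. Fix $0<\sigma<1/4$ and put $s=\sigma\varepsilon^2$. Constants in Sections 5.1 and 5.2 may depend on $\sigma$.

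Capping the masses at $\varepsilon^{-3}$ preserves (5). It changes $N$ and $L$ by $O(\varepsilon^{9/2})$, by a rank estimate and (7), and it changes $A$ by $o(1)$. We make this change, so that all operators are bounded.

Write $\|X\|=\varepsilon^{-3/2}\|X\|_2$ and $\nu_X(t)=\varepsilon^{-3}\tau\,\mathbf 1(X\ge t)$. The inequalities of Weyl and Chebyshev give

$$\nu_{X+R}(t+\delta)\le\nu_X(t)+\|R\|^2/\delta^2.$$

We write $\nu\approx\nu'$ if, for all fixed $0<t<t'$, both $\nu(t')\le\nu'(t)+o(1)$ and $\nu'(t')\le\nu(t)+o(1)$. Thus $\|X-X'\|\to0$ implies $\nu_X\approx\nu_{X'}$.

### 5.1 The springs

Let $Y$ be the Fourier multiplier $(\Gamma_n(k)/\varepsilon^2+\sigma)^{-1}$ on the Brillouin zone. It satisfies $\|Y\|\le C$ and $|Y(0,0)|\le C\varepsilon^2$. We claim that

$$\|\varepsilon^2(B-\Delta)-Y\|\to0. \tag{17}$$

Let $\chi$ project onto $|k|>R\varepsilon$, and let $\chi'=1-\chi$. Since $|\varepsilon^2\Delta_0|\le\min(\varepsilon^2\rho_0,1/\sigma)$, we have

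$$\|\varepsilon^2\Delta\chi'\|^2\le CR^3\,\mathbb E|\varepsilon^2\Delta_0|^2\to0. \tag{18}$$

Plancherel's theorem, Lemma 3 and dominated convergence over $|\kappa|\le R$ give $\|(\varepsilon^2B-Y)\chi'\|\to0$. This settles the long waves.

For the short waves put $Q=\varepsilon^2PBP^*$, whose operator norm is at most $C$. By (11), $\|Q\|\le C$ and $\|\chi Q\chi\|\le CR^{-1/2}$. The Cauchy–Schwarz inequality gives

$$\|Q\chi\|^2=\varepsilon^{-3}\tau\big(Q^{1/2}\chi Q^{1/2}\,Q\big)\le\|\chi Q\chi\|\,\|Q\|\le CR^{-1/2}.$$

Since $1-\Theta=\sigma\varepsilon^2\Delta$, equation (18) yields

$$\|\Theta Q\Theta\chi\|\le2\|Q\chi\|+C\|\chi'(1-\Theta)\|\le CR^{-1/4}+o(1).$$

Finally, $\|\varepsilon^2\Theta P\Delta\|^2\le C\varepsilon$ and $\|Y\chi\|^2\le C/R$. Inserting these bounds in (10) and letting $R\to\infty$ proves (17).

### 5.2 The masses

Put $\mathcal K=\varepsilon^2M^{1/2}BM^{1/2}$. Because $M\ge1$, the operator $\varepsilon^2\mathcal K^{-1}$ lies between the dynamical matrix and the dynamical matrix plus $s$. Therefore

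$$\varepsilon^3\nu_{\mathcal K}(1)\le N(\varepsilon)\le\varepsilon^3\nu_{\mathcal K}\big(1/(1+\sigma)\big). \tag{19}$$

Let $V$ be the site-diagonal part of $\mathcal K$, and let $X^\circ$ denote an operator $X$ with its diagonal blocks removed. If $X$ depends only on the springs, independence gives $\|M^{1/2}X^\circ M^{1/2}\|=\bar M\|X^\circ\|$. By (17), $\mathcal K-V$ may thus be replaced by $M^{1/2}Y^\circ M^{1/2}$.

Put $m=\min(M,\varepsilon^{-1/4})$. Its mean $\bar m$ satisfies $\bar M-\bar m\to0$ by (7). Replacing $M$ by $m$ costs at most $(\bar M^2-\bar m^2)\|Y\|^2\to0$ in squared norm. Restoring the diagonal of $Y$ costs at most $C\varepsilon^{1/2}$. Hence

$$\|\mathcal K-V-U\|\to0,\qquad U=m^{1/2}Ym^{1/2}.$$

The operator $U$ has the same non-zero eigenvalues as $Y^{1/2}mY^{1/2}$. By independence of the masses,

$$\|Y^{1/2}(m-\bar m)Y^{1/2}\|^2\le C\varepsilon^{-3}\,\mathrm{Var}(m)\,|Y(0,0)|^2\le C\varepsilon^{1/2}.$$

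It follows that $\nu_U\approx\nu_{\bar MY}$. By (3),

$$\nu_{\bar MY}(1/z)=A\,(z-\sigma/\bar M)_+^{3/2}. \tag{20}$$

Equations (13) and (15) give $\mathrm{Prob}(|V_0|\ge t)\le C\varepsilon^3t^{-3/2}$. Let $I$ project onto the sites with $|V_x|\ge\varepsilon$. These sites have density at most $C\varepsilon^{3/2}$, and so

$$\|(1-I)V\|^2\le C\varepsilon^{1/2},\qquad \|IU\|^2\le\varepsilon^{-1/2}\,C\varepsilon^{3/2}\,\|Y\|^2\to0.$$

Up to a vanishing error, $\mathcal K$ is therefore the *direct* sum of $IV$ and $(1-I)U(1-I)$. The counts of a direct sum add, and we obtain

$$\nu_{\mathcal K}\approx\nu_V+\nu_{\bar MY}. \tag{21}$$

### 5.3 Return to the static compliance

The upper bound in (13) gives $\varepsilon^3\nu_V(1/z)\le L(\varepsilon\sqrt z)$.

For the lower bound, the eigenvalues of $\varepsilon^2M_0(G^{-1}+s)^{-1}$ are at least $(\Omega_i^2/\varepsilon^2+\sigma)^{-1}$. The remaining term of (13) is negligible, because (7) and (12) give, for fixed $\delta>0$,

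$$\mathrm{Prob}\big(\varepsilon^2M_0|\Xi_0-\Xi_s|\ge\delta\big)\le C\varepsilon^3\delta^{-3/2}s^{1/4}=o(\varepsilon^3).$$

Combining these bounds with (19)–(21), we find

$$N(\varepsilon)\le L\big(\varepsilon\sqrt{1+2\sigma}\big)+A(1+2\sigma)^{3/2}\varepsilon^3+o(\varepsilon^3),$$

$$N(\varepsilon)\ge L\big(\varepsilon\sqrt{1-3\sigma}\big)+A(1-2\sigma)^{3/2}\varepsilon^3-o(\varepsilon^3).$$

For small $\sigma$ this contradicts the assumed failure of (6). Theorem 1 is proved. ∎

## 6. The shape of the excess and medium-range order

Consider a family of solids obeying (5) with a common $K$, indexed by $\varepsilon\to0$. We say that it has *limiting excess* $\Phi$ if

$$\varepsilon^{-3}N(\varepsilon y)-Ay^3\to\Phi(y)$$

at the continuity points of $\Phi$. By Theorem 1 this is equivalent to $\varepsilon^{-3}L(\varepsilon y)\to\Phi(y)$. By Helly's theorem, every family has a subsequence with a limiting excess.

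**Theorem 2.**

*(a) The possible limiting excesses are exactly the non-decreasing functions with $0\le\Phi(y)\le Cy^3$ for some $C$. Each occurs with identical springs and independent masses, with $A$ tending to its crystalline value.*

*(b) The same $\Phi$ and $A$ are obtained when the heavy atoms in (a) have pair correlation function $\mathbb E[\beta_0\beta_x]$. Here $\beta$ is any stationary ergodic field with $0\le\beta\le2$ and mean 1, and it may depend on $\varepsilon$.*

*(c) With unit masses, the possible limiting excesses are exactly*

$$\Phi(y)=4\,\mu^{*6}\big([0,\tfrac32y^2]\big), \tag{22}$$

*where $\mu$ is a measure with $\mu([0,t])\le Ct^{1/4}$ for some $C$, and $\mu^{*6}$ is its six-fold convolution.*

### 6.1 Heavy atoms

The conditions in (a) are necessary because $L$ is non-decreasing and at most $C\omega^3$. In particular, the limiting spectrum never falls below the Debye level.

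To realize a given $\Phi$, take $a\equiv1$, so that $G=\gamma\mathbf 1$ by cubic symmetry. Make an atom heavy with probability $\varepsilon^3\Phi(\varepsilon^{-1/2})/3$. Give it the mass $1/(\gamma\varepsilon^2y^2)$, with $y$ drawn from $d\Phi$ normalized on $(0,\varepsilon^{-1/2}]$. All other masses are 1. Then (5) holds uniformly, and $L(\varepsilon y)=\varepsilon^3\Phi(y)$ for fixed $y$ and small $\varepsilon$. Also

$$\bar M-1\le C\varepsilon\int_0^{\varepsilon^{-1/2}}y^{-2}\,d\Phi(y)\le C\varepsilon^{1/2}.$$

This proves (a).

### 6.2 Correlation lengths

For (b), multiply the probability that $x$ is heavy by $\beta_x$, and keep the masses independent given $\beta$. The single-site distribution is unchanged, and so is that of $V$.

Independence between different masses was used only in Section 5.2. Here $B$ is deterministic and $\mathbb E[M_0M_y]\to1$ uniformly in $y\ne0$. The first two replacements in that section therefore hold with $m\equiv1$. Then $U=Y$, and the variance estimate is not needed. The rest of the proof is unchanged, which proves (b).

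Thus any prescribed e-VDoS is compatible with any correlation length of the defects that produce it. The objection of [1] concerned the position of the Boson peak. Part (b) extends it to every functional of the limiting spectrum.

### 6.3 Weak springs

Let $M\equiv1$. By (12), $\mathrm{Prob}(|\Xi_0|\ge\delta\varepsilon^{-2})=O(\varepsilon^4)$ for fixed $\delta$. We may therefore replace $G$ by $\Pi_0^{-1}$.

Call a bond weak if $a<\varepsilon^{7/4}$. By (7), an atom has seven or more weak bonds with probability $O(\varepsilon^{49/16})=o(\varepsilon^3)$. If it has at most six and its other bonds span space, then $\Pi_0\ge c\varepsilon^{7/4}\gg\varepsilon^2$. By (G), only one case remains: the weak bonds are the six that leave one of the four close-packed planes.

In that case two eigenvalues of $\Pi_0$ exceed $c\varepsilon^{7/4}$. The third is at least $c$ times the largest weak spring, so it is $O(\varepsilon^2)$ only if all six weak springs are. Each of these bonds has $(n\cdot p)^2=2/3$, where $p$ is the unit normal to the plane. Eliminating the in-plane block gives the eigenvalue

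$$\tfrac23(a_1+\dots+a_6)\,[1+O(\varepsilon^{1/4})].$$

By (7), $\varepsilon^{-1/2}$ times the distribution of $a/\varepsilon^2$ converges along a subsequence to a measure $\mu$ of the stated kind. Equation (22) follows.

Conversely, given $\mu$, assign probability $\varepsilon^{1/2}\mu(dt)$ to $a=\varepsilon^2t$ for $t\le1/\varepsilon$, and put $a=1$ otherwise. The spring bound in (7) holds uniformly, and hence so does (5), by (8). This proves (c). ∎

Three consequences bear on the analysis in [1].

*Near symmetry.* If $\mu$ is finite and has a third moment, the skewness of the excess in the variable $\omega^2$ is that of $\mu$ divided by $\sqrt6$. A nearly symmetric e-VDoS thus arises without random matrix statistics. An exact semicircle cannot arise from springs alone. It would require $\mu$ to have compact support, making its Fourier transform the sixth power of an entire function, whereas the Bessel function $J_1$ has simple zeros.

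*Peak positions.* If $\mu$ is a gamma distribution of shape $\alpha>1/4$, then $\Phi'(y)\propto y^{12\alpha-1}e^{-3y^2/2}$. The maxima of $\Phi'$ and $\Phi'/y^2$ are in the ratio $\sqrt{(12\alpha-1)/(12\alpha-3)}$, which takes every value above 1. The factor of about two reported in [1] is therefore not universal in this class.

*The threshold of the Debye law.* Take one fixed solid with unit masses. Theorem 1, (12) and the counting in Section 4.1 show that $N(\omega)\sim A\omega^3$ if and only if $\mathrm{Prob}(a\le t)=o(t^{1/4})$. In the critical case $\mathrm{Prob}(a\le t)\sim\vartheta t^{1/4}$, equation (22) gives

$$\lim_{\omega\to0}\frac{N(\omega)}{\omega^3}=A+4\Big(\frac32\Big)^{3/2}\frac{[(1/4)!]^6}{(3/2)!}\,\vartheta^6. \tag{23}$$

The low-frequency plateau then lies strictly above the level computed from the elastic constants.

## 7. The Boson peak in the heat capacity

It was suggested in [1] that conclusions about the e-VDoS should carry over to the heat capacity. Set $\hbar=k_B=1$ and $f(x)=(x/2)^2/\sinh^2(x/2)$. Integration by parts gives the heat capacity per atom as

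$$C_V(T)=\int_0^\infty|f'(x)|\,N(Tx)\,dx.$$

Both $N(Tx)$ and $L(Tx)$ are at most $CT^3x^3$, so large $x$ contribute a uniformly small multiple of $T^3$. For bounded $x$ we insert (6). Rescaling the argument of $L$ by $1\pm\eta$ changes the integral by $O(\eta T^3)$. Hence

$$C_V(T)=\frac{4\pi^4}{5}AT^3+\mathbb E\sum_{i=1}^3f(\Omega_i/T)+o(T^3), \tag{24}$$

uniformly over all solids obeying (5) with a given $K$. A low-temperature bump in $C_V/T^3$ is thus a sum of Einstein terms, whose frequencies are fixed by the static Debye–Waller tensors.

## 8. Conclusions

For the face-centred cubic lattice with independent springs and masses and a Boson peak of finite height, the following statements have been proved.

(i) At low frequency the e-VDoS is the histogram of the single-atom frequencies (4). Phonons and local modes add in number throughout the peak, with no assumption of weak disorder or of a lower bound on the springs. This establishes, for these solids, the additivity on which the analyses of [1,5] rest.

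(ii) The limiting excess is non-negative, and it is otherwise unrestricted when the masses fluctuate. It does not determine a correlation length. With springs alone it is a six-fold convolution in $\omega^2$.

(iii) The same frequencies give the excess heat capacity, to leading order in $T$.

The results are asymptotic. They concern mode counts rather than pointwise densities, and they give no explicit value of $\omega_0$. They do not resolve terms smaller than $\omega^3$ in $N$, such as the phonon softening studied in [6], which matters when the peak lies at a sizeable fraction of the Debye frequency. Structural glasses also have internal stresses and correlated disorder, which are not covered here. Since $A$ and $L$ require only static calculations, the accuracy of (6) in such glasses can be tested directly.

## References

[1] S. N. Yannopoulos, K. S. Andrikopoulos, G. Ruocco, *On the analysis of the vibrational Boson peak and low-energy excitations in glasses*, arXiv:cond-mat/0602148.

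[2] T. S. Grigera, V. Martín-Mayor, G. Parisi, P. Verrocchio, Nature 422, 289 (2003).

[3] E. Duval, A. Boukenter, T. Achibat, J. Phys.: Condens. Matter 2, 10227 (1990).

[4] X. Li et al., arXiv:2607.14764.

[5] A. Moriel, E. Lerner, E. Bouchbinder, *The boson peak in the vibrational spectra of glasses*, arXiv:2304.03661.

[6] E. Lerner, E. Bouchbinder, *Nonlinear phonon dispersion in disordered solids and non-Debye vibrational spectra*, arXiv:2605.04986.

[7] W. Schirmacher, G. Diezemann, C. Ganter, Phys. Rev. Lett. 81, 136 (1998).

[8] S. N. Taraskin, Y. L. Loh, G. Natarajan, S. R. Elliott, Phys. Rev. Lett. 86, 1255 (2001).

[9] Yu. Kagan, Ya. Iosilevskii, Sov. Phys. JETP 15, 182 (1962); R. Brout, W. Visscher, Phys. Rev. Lett. 9, 54 (1962).

[10] A. Widmer-Cooper, P. Harrowell, Phys. Rev. Lett. 96, 185701 (2006).

[11] O. Boukhadra, T. Kumagai, P. Mathieu, arXiv:1308.1067.

[12] F. Flegel, M. Heida, M. Slowik, arXiv:1702.02860.

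[13] F. Flegel, arXiv:1608.02415 and arXiv:1801.05684.

[14] S. Neukamm, M. Schäffner, A. Schlömerkemper, arXiv:1606.06533.

[15] M. Sh. Birman, A. Laptev, Commun. Pure Appl. Math. 49, 967 (1996).

[16] T. Fack, H. Kosaki, Pacific J. Math. 123, 269 (1986); L. Pastur, A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[17] A. Ben-Tal, M. Teboulle, Linear Algebra Appl. 139, 165 (1990).

[18] G. Acosta, R. G. Durán, M. A. Muschietti, Adv. Math. 206, 373 (2006).
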